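\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\E{{\mathcal E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{GENUS 2 FIELDS WITH MANY ELLIPTIC SUBFIELDS OF DEGREE $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of $\Aut(K)$-classes of maximal elliptic subfields of degree $n$ in a genus 2 function field $K$. For $n=3$ its values are exactly $0,1,2,3,4,6,8$, which corrects a theorem of Shaska. We find its maximum over all $K$ for every large prime $n$, and the largest and smallest growth of this maximum over all $n$.
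\end{abstract}

\maketitle

\section{Introduction}

An elliptic subfield of a genus 2 function field $K$ is called maximal if it lies in no larger elliptic subfield. We ask how large the number $e_n(K)$ of $\Aut(K)$-classes of maximal elliptic subfields of degree $n$ can be. Degree 2 is classical, see Shaska and V\"olklein \cite{SV}. In degree 3, Shaska \cite{Sh} computed the locus $e_3(K)\ge1$ and stated that $e_3(K)$ is $0$, $1$, $2$ or $4$, the last value occurring only finitely often. For general $n$, bounds for the number of subfields of bounded degree are due to Tamme \cite{Ta} and Kani \cite{K0}, and Guerra \cite{Gu} counts elliptic curves of bounded degree on a fixed abelian variety. We know of no earlier sharp bound in a degree $n\geq 3$.

The list in \cite{Sh} turns out to be incomplete. The values $3$, $6$, $8$ also occur, and $4$ occurs infinitely often. The argument in \cite[4.1]{Sh} treats the parameterization of the locus as an open map wherever it is an immersion, and this fails where two branches of the locus cross. The equation of the locus is not affected.

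We then let the degree vary. For a large prime $\ell\equiv2\pmod3$ the maximum of $e_\ell(K)$ is $2\ell+2$. For a large prime $\ell\equiv1\pmod 3$ it is $3/2$ times the number of $\F_\ell$-points on an elliptic curve of conductor 102. In each case the extremal fields do not depend on $\ell$. For arbitrary $n$ we give upper and lower bounds, both optimal in order, but no exact formula.

The starting point is Kani's refined Humbert invariant \cite{K1}, a quadratic form whose primitive representations of $n^2$ correspond to the subfields in question. Kir \cite{Ki1} used it to study subfields of given degree when $K$ has extra automorphisms, and Kani and Kir \cite{KK} counted the fields with a given invariant. We combine it with standard tools for ternary forms: Watson's transformations, Kneser's neighbors, Siegel's formula and Hecke operators (compare \cite{Gr,SP}). The value $2\ell+2$ comes from a spinor exception of the kind found by Jones and Pall \cite{JP}. The forms in the lower half of Table \ref{tab2} are known from the theory of spinor regular forms, see \cite{BEHH}.

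\section{Genus Two Fields With Degree $n$ Elliptic Subfields}

All function fields are over an algebraically closed field $k$ of characteristic 0, and $n\ge2$. Let $N_n(K)$ be the number of maximal elliptic subfields of degree $n$ in the genus 2 field $K$. Put
$$\bar e_n=\max_K e_n(K),\qquad \psi(n)=n\prod_{p\mid n}\Bigl(1+\frac1p\Bigr),\qquad A=x^2+xy+y^2 .$$
Lattices are positive definite unless stated otherwise. The norm of a vector is the value of the quadratic form on it. We write $[a,b,c]$ for $ay^2+byz+cz^2$, and $\omega(t)$ for the number of primes dividing $t$.

\medskip

{\it The lattice of $K$.} Let $(J,\theta)$ be the Jacobian of $K$. The refined Humbert invariant is the form $q(X)=(X.\theta)^2-2(X.X)$ on $L_K=\mathrm{NS}(J)/\Z\theta$. It is positive definite of rank at most 3, its values are $\equiv0,1\pmod4$, and it does not represent 1. Moreover
\begin{equation}\label{kani}
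N_n(K)=r_n(L_K),
\end{equation}
where $r_n(L)$ is the number of primitive vectors of norm $n^2$ in $L$. Conversely, a principally polarized abelian surface whose invariant does not represent 1 is a Jacobian. See \cite{K1} and \cite[Prop.~6]{K2}.

\medskip

{\it Parity.} Let $L$ be a lattice with $q\equiv0,1\pmod 4$, and let $(x,y)$ be the bilinear form with $(x,x)=q(x)$. The number $4(x,y)=q(x+y)-q(x-y)$ is even, hence divisible by 4. So $(x,y)\in\Z$, the form $q$ is linear mod 2, and $(x,y)\equiv q(x)q(y)\pmod2$. In rank 3, a basis with two vectors of even norm shows that $\det L=4D$ for an integer $D$.

\medskip

{\it Automorphisms.} The hyperelliptic involution $\iota$ stabilizes every elliptic subfield. The other involutions correspond to the elliptic subfields of degree 2. The group $\Aut(K)$ has order $2$, $10$, $4$, $8$, $12$, $24$ or $48$, and then $N_2(K)=0,0,2,4,6,8,12$ respectively \cite{SV,Ki1}. In the case of order 10 the Jacobian is simple.

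A maximal elliptic subfield is determined by its line of regular differentials. An automorphism other than $1,\iota$ is not scalar on differentials, so it stabilizes at most two such subfields. For an involution these are its two subfields of degree 2. Hence for $n>2$
\begin{equation}\label{aut}
e_n=N_n\ \text{ if }N_2=0,\qquad e_n=\tfrac12N_n\ \text{ if }N_2=2,\qquad e_n\le\tfrac12N_n\ \text{ if }N_2>2,
\end{equation}
and always $e_n\ge N_n/24$.

\bigskip

{\bf Main Theorem:} {\it Let $\E$ be the elliptic curve $y^2+xy=x^3-34x+68$.

i) The values of $e_3(K)$ are exactly $0,1,2,3,4,6,8$. Infinitely many fields have $e_3(K)=4$, and exactly three have $e_3(K)=8$.

ii) For every sufficiently large prime $\ell$,
$$\bar e_\ell=\begin{cases}\frac32\,\#\E(\F_\ell)&\text{if }\ell\equiv1\pmod3,\\[2pt] 2\ell+2&\text{if }\ell\equiv2\pmod3.\end{cases}$$
In the first case the maximum is attained only by the unique field with invariant $P_1=8A+17z^2$. In the second it is attained only by the two fields with invariant $P_2=16A+9z^2$.

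iii) If all prime factors of $n$ exceed $10^6$, then $\bar e_n\le2\psi(n)$. Equality holds if in addition $n$ and all its prime factors are $\equiv2\pmod3$.

iv) There is an absolute constant $C$ with $\bar e_n\le C\psi(n)$ for all $n$, and
$$\liminf_{n\to\infty}\frac{\log(\bar e_n/n)}{\log\log n}=-\frac12 .$$}

\medskip

The upper bounds in iii) and iv) are proved for $N_n(K)$. By iii), the second formula in ii) holds for all $\ell>10^6$. We have not computed a threshold for the first. Both formulas fail for some small primes, see Remark \ref{small}.

\subsection{Admissible lattices}

\begin{definition}
A lattice of rank 3 is {\bf admissible} if $q\equiv0,1\pmod4$ and $q$ represents 1 over every $\Z_p$.
\end{definition}

The last condition holds if $q$ represents two coprime squares. The genus of an admissible lattice contains a lattice representing 1. By the congruence condition this lattice is $x^2+4f(y,z)$, with $f$ an integral binary form of discriminant $-D$.

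The genus of $f$ is determined. Indeed, let $v,v'$ have norm 1 in $L_p$. One of $q(v\pm v')$ is 4 times a unit, so the reflection in that vector preserves $L_p$ and sends $v$ to $\mp v'$. We write $\kappa$ for the content of $f$.

The next lemma is part of Kani's classification, see \cite{Ki2}. We include a short proof.

\begin{lemma}\label{exist}
An admissible lattice $L$ that does not represent 1 is isometric to some $L_K$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z^5$ with the indefinite form $b^2-4ac-4de$. By Humbert's theory (see \cite{K1}), the invariant of the surface with period matrix $\tau$ is the sublattice of $\Lambda$ given by
$$a\tau_{11}+b\tau_{12}+c\tau_{22}+d(\tau_{12}^2-\tau_{11}\tau_{22})+e=0.$$
The real solutions form a positive 3-space. Every positive 3-space occurs, because $\mathrm{Sp}_4(\mathbb R)$ permutes them transitively.

For $f=[\alpha,\beta,\gamma]$, the map $(x,y,z)\mapsto(-y,x,\alpha y+\beta z,-z,\gamma z)$ embeds $x^2+4f$ primitively in $\Lambda$. Hence $L$ embeds primitively in a lattice of the genus of $\Lambda$. That genus has one class by Eichler's theorem, since all local units are spinor norms. So $L$ is the invariant of a complex surface. This surface has Picard number 4, hence is defined over $\overline\Q\subset k$. It is a Jacobian because $L$ does not represent 1.
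\end{proof}

We use two facts from \cite{KK}, only to count extremal fields. If $L_K$ has rank 3, the gcd of its values is 1 or 4. If $L$ is admissible and represents neither 1 nor 4, then \cite[Thm.~1]{KK} says that the number of $K$ with $L_K\cong L$ is
\begin{equation}\label{count}
2^{\omega(\kappa)}h(-D)/|\SO(L)| .
\end{equation}

\subsection{The case of degree 3}

\begin{prop}\label{three}
Either $N_3(K)\le8$, or $L_K\cong4A+5z^2$, $N_3(K)=12$ and $e_3(K)=2$. In particular $e_3(K)\in\{0,1,2,3,4,6,8\}$.
\end{prop}

\begin{proof}
Put $L=L_K$. Vectors of norm 9 are primitive. If two different ones $v,v'$ were congruent mod $3L$, then $v'\ne-v$, and $(v-v')/3$ would have norm 1, 2 or 3. So the pairs $\pm v$ give distinct points of $\mathbb P(L/3L)$. If no three of these points are collinear, there are at most four, and $N_3\le8$.

Otherwise we can choose signs so that $v_1+v_2+v_3=3u$ with $u\in L$. Then $q(v_1+v_2)=q(3u-v_3)$ is divisible by 3. So $(v_1,v_2)$ is an odd multiple of 3, hence $\pm3$, and likewise for the other pairs. Thus $9q(u)\in\{9,21,33,45\}$. This forces $q(u)=5$ and $(v_i,v_j)=3$. The vectors $v_i-u$ are orthogonal to $u$ and have norm 4 and mutual products $-2$. Hence $L$ contains $4A+5z^2$. Here $D=15$ is squarefree, so $L$ equals this lattice.

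In this case $N_3=12$, $N_2=6$ and $\Aut(K)/\langle\iota\rangle\cong S_3$. The orbits have length 2 or 6. At most one has length 2, since an element of order 3 stabilizes at most two subfields. So there are two orbits of length 6.

The last claim follows from \eqref{aut}, because $N_3$ is even.
\end{proof}

\begin{prop}\label{eight}
We have $e_3(K)=8$ if and only if $L_K$ is the lattice $\{x\equiv y\equiv z\bmod2\}\subset\Z^3$ with the form $2x^2+2y^2+5z^2$ or $2x^2+3y^2+4z^2$. There are exactly three such fields.
\end{prop}

\begin{proof}
Let $e_3(K)=8$. Then $L=L_K$ does not represent 4, and we have four points with no three collinear. Choose signs so that $v_1+\dots+v_4=3u$. The products $(v_i,v_j)$ are odd and at most 5, so $9q(u)\le96$. As $q(u)$ is even, it is 0 or 8.

Suppose $q(u)=8$. The numbers $(u,v_i)$ have sum 24. They are at most 6, because $q(v_i-u)\ge5$, so all equal 6. The vectors $x_i=v_i-u$ then have norm 5 and $(x_i,u)=-2$. So $x_i\neq\pm x_j$, and $(x_i,x_j)=\pm1$ because 4 is not represented. From $q(\sum x_i)=q(u)=8$ we get $(x_i,x_j)=-1$ for all $i\ne j$. This Gram matrix has rank 4, a contradiction.

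So $u=0$. The vectors $w_i=v_i+v_4$, $i\le3$, are then orthogonal with sum $2v_4$. Their norms are multiples of 4, at least 8, with sum 36. They are therefore $(8,8,20)$, $(8,12,16)$ or $(12,12,12)$. The span $L_0$ of the $v_i$ has $D=80$, $96$ or $108$.

If $[L:L_0]$ is even, then some $w_i/2$ lies in $L$. It must be $w_3/2$ in the first case, and then $v_4-w_3/2$ has norm 4. The only other possible index greater than 1 is 3, in the last case. Then $\det L=48$, and Hermite's bound $(2\det L)^{1/3}$ gives a nonzero vector of norm less than 5. Hence $L=L_0$. The last case is excluded because all its values are divisible by 3.

Conversely, the two lattices represent 9 and 16, so they are admissible. They have minimum 8 and eight vectors of norm 9. For both $\kappa=2$ and $h(-D)=4$, while $|\SO(L)|$ is 8 and 4. By \eqref{count} they give $1+2$ fields.
\end{proof}

\section{Vectors of Square Norm}

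In this section $L$ is any ternary lattice with an integer-valued form $Q$, and $B(x,y)=Q(x+y)-Q(x)-Q(y)$. Lattices of smaller rank are included by adding orthogonal vectors of norm 4.

\begin{lemma}\label{slice}
An affine plane contains $O_\eps(t^\eps)$ vectors of $L$ of norm $t$. The total number of vectors of norm $t$ is $O_\eps\bigl(t^\eps(1+t^{1/2}(\det L)^{-1/6})\bigr)$.
\end{lemma}

\begin{proof}
Suppose the plane contains three such vectors $v_0,v_1,v_2$. They are not collinear. Any other such vector $v$ is determined by the two integers $B(v-v_0,v_i-v_0)$. These lie on an ellipse with integer coefficients of size $t^{O(1)}$, so the divisor bound gives the first claim.

By Minkowski, the dual lattice has a nonzero vector of length $O((\det L)^{-1/6})$. Its products with the vectors of norm $t$ are integers of size $O(t^{1/2}(\det L)^{-1/6})$. This gives the second claim.
\end{proof}

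Let $R(t)$ be the largest number of primitive vectors of norm $t$ in any $L$. For odd $t$, let $R'(t)$ be the same maximum over lattices with $Q\equiv0,t\pmod4$. For a prime $p_0$, let $R_{p_0}(t)$ be the maximum over lattices anisotropic over $\Q_{p_0}$.

\begin{lemma}\label{descent}
Let $p^j$ be the exact power of $p$ dividing $t$, with $j\ge2$, and put $i=\lfloor j/2\rfloor$. Then
\begin{align}
R(t)&\le\max\{\psi(p^i)R(t/p^{2i}),\ 2R(t/p)\},\label{d1}\\
R(t)&\le2p^iR(t/p^{2i})+R(t/p).\label{d2}
\end{align}
The same holds for $R'$ and $R_{p_0}$. Also $R_p(t)\le R(t/p^j)$.
\end{lemma}

\begin{proof}
Call $v$ regular if $B(v,L)\not\subset p\Z$. Let $z\le2p$ be the number of regular zeros of $Q$ in $\mathbb P(L/pL)$. By Hensel's lemma, the regular vectors of norm $t$ give at most $zp^{i-1}$ points of $\mathbb P(L/p^iL)$. Fix one such vector $v$, and put
$$L'=\{x\in L: p^i\mid B(x,v)\}+\Z p^{-i}v .$$
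Then $Q$ is integer-valued on $L'$. Suppose $v'=av+p^ix$ is primitive of norm $t$, with $p\nmid a$ and $x\in L$. Expanding $Q(v')$ gives $p^i\mid B(x,v)$. So $p^{-i}v'$ lies in $L'$, and it is primitive there because $p^iL'\subset L$. Thus at most $zp^{i-1}R(t/p^{2i})$ primitive vectors of norm $t$ are regular.

The other vectors of norm $t$ lie in the sublattice $\{x:p\mid Q(x),\ B(x,L)\subset p\Z\}$, on which $Q/p$ is integer-valued. This proves \eqref{d2}.

If the conic $Q=0$ is smooth mod $p$, all its points are regular and $z=p+1$. If it is not smooth, its rational points form a union of at most two linear subspaces, and $Q/p$ is integer-valued on the preimage of each. This proves \eqref{d1}.

These constructions preserve the conditions defining $R'$ and $R_{p_0}$. If $L$ is anisotropic at $p$, then $z=0$ by Hensel's lemma. So $R_p(t)\le R_p(t/p)$ whenever $p\mid t$, which gives the last claim.
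\end{proof}

Define a multiplicative function $g$ as follows. For $p\ge5$ and $i\geq0$ put $g(p^{2i})=\psi(p^i)$ and $g(p^{2i+1})=\frac p2\psi(p^i)$. For $p=2,3$ put $g(p)=1$ and $g(p^j)=7p^{j/2}$ for $j\ge2$. Then $g(t)$ is at least the right side of \eqref{d1} for $p\ge5$, and of \eqref{d2} for $p=2,3$, when $R$ is replaced by $g$. By induction,
\begin{equation}\label{ind}
R(t)\le g(t)\max_M\frac{R(M)}{g(M)},
\end{equation}
where $M$ runs over the squarefree divisors of $t$. The same holds for $R'$ and $R_{p_0}$.

\begin{prop}\label{upper}
We have $R(n^2)\le C\psi(n)$ with $C$ absolute. If all prime factors of $n$ exceed $10^6$, then $R'(n^2)\le2\psi(n)$.
\end{prop}

\begin{proof}
For squarefree $M$, Lemma \ref{slice} gives $R(M)\ll M^{2/3}\ll g(M)$. As $g(n^2)\le49\psi(n)$, the first claim follows from \eqref{ind}.

For the second we need $R'(M)\le2g(M)$ for squarefree $M\mid n$. As in section 2, $Q$ is linear mod 2. So sums and differences of vectors of norm $M$ lie in a sublattice on which $4\mid Q$. If $v,v'$ have norm 1, then $Q(v+v')+Q(v-v')=4$ gives $v'=\pm v$. Thus $R'(1)=2$.

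Let $M>1$ and $\omega=\omega(M)$. Halve all lengths. Our vectors then lie on a sphere of radius $\sqrt M/2$, and their differences lie in a lattice of minimum distance at least 1. Put $\delta=\frac72\cdot2^{(\omega-1)/2}$. Call one of the vectors crowded if two others lie within distance $\delta$ of it.

The two differences are independent, and they determine the crowded vector up to two choices. There are at most $(2\delta+1)^3$ lattice vectors of length at most $\delta$. So at most $(2\delta+1)^6\le8^{\omega+5}$ vectors are crowded.

The balls of radius $\delta/2$ around the remaining vectors cut out caps of area $\pi\delta^2/4$, and no point lies in three caps. So at most $8M/\delta^2$ vectors remain. Since $M>10^{6\omega}$,
$$R'(M)\le\frac{8M}{\delta^2}+8^{\omega+5}\le\Bigl(\frac23+\frac13\Bigr)\frac M{2^{\omega-1}}=2g(M).\qedhere$$
\end{proof}

\section{Genera of Admissible Lattices}

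\subsection{Hecke operators}

Consider a genus of ternary lattices in a space $V$. Give the class of $L$ the weight $1/|\SO(L)|\geq 1/24$, and use these weights for means and inner products of functions on the classes. The group $\SO(V)$ is the projective group of a definite quaternion algebra.

Call $p$ good if $L_p$ is similar to the lattice $b^2-4ac$. The lattices of the genus that agree with $L$ away from a good $p$ form the tree of $\mathrm{PGL}_2(\Q_p)$. Let $T_p$ be the sum over the $p+1$ neighbors. These operators are self-adjoint and commute.

Let $\xi$ be an idele class character with $\xi^2=1$ that is trivial on the spinor norms of every $\SO(L_p)$. Composed with the spinor norm it gives a function $s_\xi=\pm1$ on the classes, and $T_ps_\xi=\xi(p)(p+1)s_\xi$. The $s_\xi$ are mutually orthogonal. On their orthogonal complement, the eigenvalues of $T_p$ are those of weight 2 cusp forms by Jacquet--Langlands \cite{JL}. So they have absolute value at most $2\sqrt p$.

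Now let the genus be that of $x^2+4f$. Write $D=dc^2$ with $-d$ a fundamental discriminant, and let $\chi$ be the character of $F=\Q(\sqrt{-d})$. Every $p\nmid D$ is good, including $p=2$. Let $m$ be the total weight, and $m_1$ the weight of the classes representing 1. The mean of $r_1$ is $\mu=2m_1/m$. If the genus of $f$ has $h_f$ proper classes, each with $w$ proper automorphisms, then $m_1=h_f/2w$.

\begin{definition}
The genus is {\bf exceptional} if $s_\chi$ is defined. We then put $s=s_\chi$, normalized by $s(x^2+4f)=1$. Otherwise we put $s=0$.
\end{definition}

\begin{lemma}\label{mix}
Let $L$ be admissible and $n$ prime to $D$. Then
$$r_n(L)=\mu\,\bigl(1+\chi(n)s(L)\bigr)\,n\prod_{p\mid n}\Bigl(1-\frac{\chi(p)}p\Bigr)+O_\eps\bigl(n^{1/2+\eps}D^{1/4+\eps}\bigr).$$
\end{lemma}

\begin{proof}
The number $r_n(L)$ counts vectors $v\in V$ of norm 1 with denominator $n$ relative to $L$. Such a $v$ generates $F$ in the quaternion algebra. Its denominator at $p\nmid D$ is $p^j$, where $j$ is the distance in the tree from $L$ to the vertices whose order contains $\mathcal O_F$. These vertices form a point if $\chi(p)=-1$ and a line if $\chi(p)=1$. A vertex with $j=0$ has $1+\chi(p)$ neighbors at distance 0. A vertex with $j>0$ has one neighbor at distance $j-1$. All other neighbors are at distance $j+1$. Counting gives, for $p\nmid aD$,
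\begin{equation}\label{hecke}
\sum_{j\ge0}r_{ap^j}X^j=\frac{(1-X)(1-\chi(p)X)}{1-T_pX+pX^2}\;r_a .
\end{equation}
In particular $r_p=(T_p-1-\chi(p))r_1$.

The classes representing 1 form one orbit under the adelic points of the torus $\SO(f)\cong F^\times/\Q^\times$. On this torus the spinor norm is $N_{F/\Q}$. So $\langle r_1,s_\xi\rangle$ is a multiple of the sum of $\xi\circ N_{F/\Q}$ over a finite class group, and it vanishes unless $\xi=1$ or $\chi$. In the exceptional case $s=1$ on all these classes. Hence $r_1=\mu(1+s)+r^0$, with $r^0$ orthogonal to all $s_\xi$ and $\|r^0\|^2\le4m_1\ll D^{1/2+\eps}$.

Apply \eqref{hecke} to the three summands. The functions $1$ and $s$ give the main term. On the complement, the coefficient of $X^j$ has norm at most $4(j+1)p^{j/2}$, which gives the error term.
\end{proof}

\begin{lemma}\label{exc}
In an exceptional genus:

a) $\mu\le1$;

b) every odd prime dividing $d$ divides $\kappa$;

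c) $f$ does not represent $j(p-j)$ if $p\nmid2D$, $\chi(p)=-1$ and $0<j<p$.
\end{lemma}

\begin{proof}
The classes with $s=1$ have weight $m/2$, which gives a). If an odd prime $p$ does not divide $\kappa$, then $L_p$ has a unimodular binary summand. So all units are spinor norms, and $p\nmid d$. This gives b). If $f(y,z)=j(p-j)$, then $(p-2j,y,z)$ is primitive of norm $p^2$. So a $p$-neighbor of $x^2+4f$ represents 1, although it has $s=-1$.
\end{proof}

\subsection{The mean value $\mu$}

We count solutions of $x^2+4f=1$ mod $p$ for odd $p$. For $p=2$ the local density is the number of zeros of $f$ in $\F_2^2$. Siegel's formula then gives $\mu=2\pi D^{-1/2}\prod_p\beta_p$, where
$$\beta_p=\begin{cases}1+\chi(p)/p&\text{if }p\nmid D,\\ 2&\text{if }p\mid\kappa,\\ 1&\text{if }p=2,\ p\mid D,\ p\nmid\kappa,\\ 1-\epsilon_p/p&\text{if }p>2,\ p\mid D,\ p\nmid\kappa.\end{cases}$$
Here $\epsilon_p=\left(\frac{-a}p\right)$ for a value $a$ of $f$ prime to $p$.

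Put $\beta_p^0=1+1/p$ for odd $p\mid d$, and $\beta_2^0=1$ if $\chi(2)\ne1$. In all other cases put $\beta_p^0=1+\chi(p)/p$. Let $k_p=v_p(c)$ and $\lambda_p=p^{-k_p}\beta_p/\beta_p^0$. The class number formula gives
\begin{equation}\label{mu}
\mu=\rho(d)\prod_p\lambda_p,\qquad\rho(d)=\frac{\gamma\,h'(d)}{\varphi(d)} .
\end{equation}
Here $\gamma=12,24,8$ for $\chi(2)=1,-1,0$, and $h'(d)=\sqrt d\,L(1,\chi)/\pi$. Thus $h'(3)=\frac13$, $h'(4)=\frac12$, and $h'(d)=h(-d)$ otherwise.

Since $\kappa\mid c$, every $\lambda_p$ is at most 1. Also $\mu\ll_\eps D^{-1/2+\eps}$. For odd $p\nmid D$ we have $\lambda_p=1$. Table \ref{tab1} lists all other cases with $\lambda_p\ge3/8$.

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
$$\begin{array}{|l|l|c|}\hline
\text{prime}&\text{condition}&\lambda_p\\ \hline
2\text{ split}&k_2=0&1\\
&k_2=1,\ 2\mid\kappa&2/3\\ \hline
2\text{ ramified}&k_2=0&1\\ \hline
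2\text{ inert}&k_2=0&1/2\\ \hline
2\text{ ramified or inert}&k_2=1,\ 2\mid\kappa&1\\
&k_2=1,\ 2\nmid\kappa;\ \text{ or }\ k_2=2,\ 2\mid\kappa&1/2\\ \hline
3\text{ split or ramified}&k_3=1,\ 3\mid\kappa&1/2\\ \hline
3\text{ inert}&k_3=1,\ 3\mid\kappa&1\\
&k_3=1,\ 3\nmid\kappa,\ \epsilon_3=-1&2/3\\ \hline
5\text{ inert}&k_5=1,\ 5\mid\kappa&1/2\\ \hline
p>2\text{ ramified}&k_p=0,\ \epsilon_p=-1&1\\
&k_p=0,\ \epsilon_p=1&(p-1)/(p+1)\\ \hline
\end{array}$$
\caption{The local factors $\lambda_p\ge3/8$}\label{tab1}
\end{table}

In Appendix A we show that $\rho(d)\ge3/2$ holds exactly in the following cases.
\begin{equation}\label{list}
\renewcommand\arraystretch{1.3}
\begin{array}{c|cccccccccccc}
d&3&4&7&8&11&15&20&23&24&35&39&51\\ \hline
\rho(d)&4&2&2&2&\frac{12}5&3&2&\frac{18}{11}&2&2&2&\frac32
\end{array}
\end{equation}

\subsection{The extremal lattices}

\begin{prop}\label{class}
Let $L$ be admissible and represent neither 1 nor 4.

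a) If $\mu\ge3/2$, then $L\cong P_1$.

b) If the genus is exceptional and $\mu\ge3/4$, then $L\cong P_2$, $d=3$ and $s(L)=-1$.
\end{prop}

\begin{proof}
We first find the possible genera. In a) we have $3/2\le\mu<2$. So $d$ is in \eqref{list} and $\prod\lambda_p\ge3/8$. Table \ref{tab1} gives the following.
\begin{itemize}
\item For $d=3$, all factors are 1 or $1/2$. For $d=4,8,20,24$, every factor less than 1 is at most $2/3$. For $d=11$, we get $\mu\ge2$ or $\mu\le6/5$. None of these occurs.
\item For $d=7$ we need $\lambda_7=3/4$ and all other factors 1. So $f=3[1,1,2]$.
\item For $d=15$ we need $\lambda_3=1/2$ and all other factors 1. So $f=[2,1,2]$ or $3[1,1,4]$.
\item For $d=23$ and $39$ we need $D=d$, and in the second case $\epsilon_3=-1$. So $f$ is in the genus of $[1,1,6]$ or $[1,1,10]$.
\item For $d=35$ we need $f=2[1,1,9]$ or $2[3,1,3]$. These have $\mu=2$ and $\mu=1$, so neither occurs.
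\item For $d=51$ all factors are 1. So $f=2[3,3,5]$.
\end{itemize}

In b) we have $3/4\le\mu\le1$. By Lemma \ref{exc}, $\lambda_p\le2/(p+1)\le1/2$ for each odd $p\mid d$. So either $d=4,8$, or $d$ is in \eqref{list} and has an odd prime factor. In the second case only $d=3,24$ allow $\mu\ge3/4$, and then $\lambda_3=1/2$. By Table \ref{tab1} we get $\mu=1$, and $f$ is one of the following forms.
\begin{itemize}
\item For $d=3$: $3[1,1,1]$, $3[1,0,3]$, $12[1,1,1]$, $6[1,0,3]$, $30[1,1,1]$. The last two represent $2\cdot9$ and $5\cdot6$. So Lemma \ref{exc}c) with $p=11$ excludes them.
\item For $d=4$: $[1,0,4]$, $4[1,0,1]$, $2[1,0,4]$, and 3 times these. All but the first two represent 6, 10 or 12, and are excluded by $p=7$.
\item For $d=8$: $[1,0,8]$, $[3,2,3]$, twice these, and $t[1,0,2]$ for $t=3,4,5,6,10$. All but $2[1,0,8]$ represent 6, 10 or 12, and are excluded by $p=7$.
\item For $d=24$: $t[1,0,6]$ and $t[2,0,3]$ for $t=3,6$. All represent 12 or 36, and are excluded by $p=13$.
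\end{itemize}

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
$$\begin{array}{|c|c|c|c|c|}\hline
f&\mu&m_1&L&|\SO(L)|\\ \hline
3[1,1,2]&3/2&1/4&4A+21z^2&12\\
{[2,1,2]}&3/2&1/4&4A+5z^2&12\\
3[1,1,4]&3/2&1/4&4A+45z^2&12\\
{[1,1,6]}&18/11&3/4&4A+4xz+9z^2&6\\
{[1,1,10]}&12/7&1/2&4A+13z^2&12\\
2[3,3,5]&3/2&1/4&P_1=8A+17z^2&12\\ \hline
3[1,1,1]&1&1/12&4A+9z^2&12\\
3[1,0,3]&1&1/4&4x^2+12y^2+9z^2&4\\
12[1,1,1]&1&1/12&P_2=16A+9z^2&12\\
{[1,0,4]}&1&1/4&4x^2+4xz+5z^2+4y^2&4\\
4[1,0,1]&1&1/8&x^2+4y^2+4z^2,\ x\equiv y\equiv z\ (2)&8\\
2[1,0,8]&1&1/4&4x^2+4xz+17z^2+8y^2&4\\ \hline
\end{array}$$
\caption{The remaining genera and their classes not representing 1}\label{tab2}
\end{table}

Twelve genera remain. They are listed in Table \ref{tab2}, each with a lattice $L$ that does not represent 1. Each $L$ represents two coprime squares, so it is admissible. The orthogonal complement in $L_p$ of a vector of square unit norm is $4f$ over $\Z_p$. This gives $\kappa$ and the $\epsilon_p$, which together with $D$ identify the genus in the first eleven rows. In the last row one uses $4x^2+4xz+17z^2\cong x^2+64z^2$ over $\Z_2$.

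In every row, $1/|\SO(L)|=m_1(2/\mu-1)=m-m_1$. So $L$ is the only class in its genus that does not represent 1. Among these twelve lattices only $P_1$ and $P_2$ fail to represent 4. Finally, $s$ has mean 0 and equals 1 on the classes representing 1. So $s(L)=-1$ in b).
\end{proof}

\begin{prop}\label{values}
a) For primes $\ell\nmid102$ we have $r_\ell(P_1)=\frac32\#\E(\F_\ell)$.

b) If $n\equiv2\pmod3$ and all its prime factors are $\equiv5\pmod6$, then $r_n(P_2)=2\psi(n)$.
\end{prop}

\begin{proof}
By Table \ref{tab2}, both genera have two classes. So in each, $r_1-\mu$ is an eigenfunction of all $T_p$ with $p\nmid D$.

a) The space of $P_1$ is anisotropic at $2$, $3$, $17$ and at no other prime. At $3$ and $17$ the lattice consists of all vectors of integral norm. At 2 it is $z^2+8A$, and consists of all vectors of integral norm $\equiv0,1\pmod4$. So at these three primes it is stable under all of $\SO(V_p)$.

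The curve $\E$ has discriminant $2^8\cdot3^4\cdot17$, with $c_4=1633$ and $-c_6=61201\equiv1\pmod{408}$. So it has split multiplicative reduction at $2,3,17$ and good reduction elsewhere. By modularity \cite{BCDT} and \cite{JL}, it gives an automorphic form on $\SO(V)$ with trivial components at $2,3,17,\infty$ and unramified components elsewhere. This is a nonconstant eigenfunction on our two classes.

Hence the eigenvalue of $T_\ell$ on $r_1-\frac32$ is $a_\ell=\ell+1-\#\E(\F_\ell)$. As $r_1(P_1)=0$, \eqref{hecke} gives $r_\ell(P_1)=\frac32(\ell+1)-\frac32a_\ell$.

b) The other class is $z^2+48A$. Let $p\equiv5\pmod6$. A primitive vector of norm $p^2$ in this class gives $12A(x,y)=j(p-j)$ with $0<j<p$. The left side is a norm from $\Z[e^{2\pi i/3}]$, hence so are the coprime factors $j$ and $p-j$. Then neither factor is $2$ mod 3, and one is divisible by 3. This contradicts $p\equiv2\pmod3$.

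So $T_pr_1=r_p$ vanishes on $z^2+48A$. Therefore $T_p$ has eigenvalue $-(p+1)$ on $r_1-1$. The number $n$ has an odd number of prime factors, counted with multiplicity. So \eqref{hecke} gives $r_n=\psi(n)\bigl(1-(r_1-1)\bigr)$. Evaluate at $P_2$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Degree 3}

By Propositions \ref{three} and \ref{eight}, it remains to realize the values below 8. The following lattices are admissible and do not represent 1.
$$\renewcommand\arraystretch{1.25}
\begin{array}{|c|c|c|c|}\hline
L&N_2&N_3&e_3\\ \hline
8A+17z^2&0&0&0\\
4A+9z^2&6&2&1\\
16A+9z^2&0&2&2\\
(2x+y)^2+8y^2+2yz+9z^2&2&6&3\\
(x+y+z)^2+8x^2+8y^2+4tz^2,\ t\ge3&0&4&4\\
(x+y+z)^2+8x^2+8y^2+8z^2&0&6&6\\ \hline
\end{array}$$
By Lemma \ref{exist} they belong to genus 2 fields, and \eqref{kani} and \eqref{aut} give the last column. The fifth row contains infinitely many classes. This proves i).

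\subsection{Degrees without small prime factors}

Part iii) follows from \eqref{kani} and Propositions \ref{upper} and \ref{values}b), since a field with invariant $P_2$ has $e_n=N_n$.

For ii), let $\ell$ be a large prime and $e_\ell(K)=\bar e_\ell$. By Proposition \ref{values}a) and Hasse's bound,
$$N_\ell(K)\ge e_\ell(K)\ge\tfrac32\ell-3\sqrt\ell>\ell+1.$$
Since $N_\ell(K)\le2\ell+2$, \eqref{aut} shows that $L=L_K$ does not represent 4. By Lemma \ref{slice}, $L$ has rank 3 and $D<\ell$. So $L$ is unimodular at $\ell$. As it represents $\ell^2$, it is admissible. Lemma \ref{mix} now gives
$$\mu\bigl(1+\chi(\ell)s(L)\bigr)\ge\tfrac32-O(\ell^{-1/5}).$$
Since $\mu\ll D^{-1/3}$, this bounds $D$ independently of $\ell$. So the left side takes finitely many values, and for large $\ell$ it is at least $3/2$.

By Proposition \ref{class}, either $L\cong P_1$, or $L\cong P_2$ and $\ell\equiv2\pmod3$. Proposition \ref{values} gives the two values of $e_\ell(K)$. The value for $P_2$ is the larger one by Hasse's bound. Finally $h(-204)=h(-432)=6$, and $\kappa=2$ and $12$ respectively. So \eqref{count} gives one field for $P_1$ and two for $P_2$.

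\subsection{Arbitrary degree}

The bound $\bar e_n\le C\psi(n)$ is Proposition \ref{upper}.

{\it The lower bound.} Choose a prime $p\equiv3\pmod4$ with $p>23$, $p\nmid n$ and $p\ll\log n$. Take the genus with $D=p$. Here $\mu=12h(-p)/(p-1)$, which is less than $3/2$ by \eqref{list}. So the genus contains a lattice not representing 1, which is some $L_K$. The genus is not exceptional by Lemma \ref{exc}b). Lemma \ref{mix} and Siegel's lower bound for $h(-p)$ give, for large $n$,
$$e_n(K)\ge\frac{r_n(L_K)}{24}\gg\frac{h(-p)}p\,\varphi(n)\gg_\eps n(\log n)^{-1/2-\eps}.$$

{\it The lower bound is optimal.} Let $y$ be large and $n_0=\mathrm{lcm}(1,\dots,y)^2$. Choose a prime $\ell$ with $n_0^2<\ell<2n_0^2$, and put $n=n_0\ell$. Then $\log n\asymp y$ and $\psi(n)\ll n\log y$. A definite ternary lattice is anisotropic at some prime $p$. So it suffices to show that $R_p(n^2)\ll_\eps ny^{-1/2+\eps}$ for all $p$.

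If $p\le y$, the exact power $p^i$ dividing $n$ is at least $y$. By Lemma \ref{descent} and Proposition \ref{upper}, $R_p(n^2)\le R(n^2/p^{2i})\ll\psi(n)/y$.

Let $p>y$. Run the induction \eqref{ind} at the primes dividing $n_0$ only. It then suffices to prove
\begin{equation}\label{last}
R_p(M\ell^2)\ll_\eps M^{2/3}\ell\,y^{-1/2+\eps}
\end{equation}
for squarefree $M\mid n_0$. Note that $M\le\ell^{1/4}$.

We count all vectors of norm $M\ell^2$, primitive or not. So we may enlarge $L$ to be maximal among lattices on which $Q$ is integer-valued. The integer $\Delta=4\det L$ is divisible by $p$, since the conic mod $p$ is not smooth. Thus $\Delta>y$. If $\Delta\ge\ell^{1/10}$, Lemma \ref{slice} gives \eqref{last}.

Otherwise $\ell$ is good. Let $a$ be the function on the genus that counts vectors of norm $M$. Each vector of norm $M\ell^2$ in $L$ is $\ell$ times a vector of $L$ or of an $\ell$-neighbor. So their number is at most $(a+T_\ell a)(L)$.

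All local units are spinor norms of a maximal lattice \cite[91:8]{OM}, so the only $s_\xi$ is the constant. By reduction theory the genus has $O(\Delta^3)$ classes, and $a\ll M$. Hence $\|a\|\ll\ell^{2/5}$, and our count is $(\ell+2)\bar a+O(\ell^{9/10})$, where $\bar a$ is the mean of $a$.

At a prime $p'$, the maximal lattice is $xy+uz^2$, $xy+up'z^2$, $N+up'z^2$ or $p'N+uz^2$. Here $u$ is a unit and $N$ is the unramified norm form. For each of these, the local density of a squarefree number is bounded by an absolute constant. So Siegel's formula gives $\bar a\ll_\eps(M\Delta)^\eps(M/\Delta)^{1/2}$. This proves \eqref{last}, and with it iv). \qed

\begin{remark}\label{small}
Part ii) does not extend to all primes. Let $K$ belong to the first lattice of Proposition \ref{eight}. The vectors of norm $25$ have $z=\pm1$ and $x^2+y^2=10$. So $e_5(K)=16>12$. The vectors of norm $19^2$ have $z=\pm1$, $x^2+y^2=178$ or $z=\pm7$, $x^2+y^2=58$. So $e_{19}(K)=32$, while $\frac32\#\E(\F_{19})=r_{19}(P_1)=24$.
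\end{remark}

\bigskip

\begin{center}
{\bf Appendix A:}
\end{center}

\medskip

\noindent We prove \eqref{list}. For an odd primitive character $\chi$ of conductor $d$, Ramar\'e \cite{R1,R2} proved
\begin{align*}
|L(1,\chi)|&\le\tfrac12(\log d+5-2\log6)&&\text{for all }d,\\
|(1-\tfrac12\chi(2))L(1,\chi)|&\le\tfrac14(\log d+5-2\log\tfrac32)&&\text{for odd }d,\\
|L(1,\chi)|&\le\tfrac14(\log d+5-2\log3)&&\text{for even }d.
\end{align*}
Use these for $\chi(2)=1,-1,0$ respectively. Then $\rho(d)\ge3/2$ implies that $\varphi(d)/\sqrt d$ is at most
$$\frac4\pi(\log d+1.42),\qquad\frac8{3\pi}(\log d+4.19),\qquad\frac4{3\pi}(\log d+2.81)$$
respectively. By multiplicativity, $\varphi(d)\ge0.69\,d^{0.9}$ for odd $d$ and $\varphi(d)\ge0.4\,d^{0.9}$ for even $d$. So $d<1000$. In this range the inequality leaves only the following $d$, shown with $h'(d)$ in parentheses.

\smallskip

$\chi(2)=1$: $7\,(1)$, $15\,(2)$, $23\,(3)$, $31\,(3)$, $39\,(4)$, $47\,(5)$, $55\,(4)$, $87\,(6)$, $95\,(8)$, $111\,(8)$, $159\,(10)$, $231\,(12)$, $255\,(12)$.

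\smallskip

$\chi(2)=-1$: $3\,(\frac13)$, $11\,(1)$, $19\,(1)$, $35\,(2)$, $43\,(1)$, $51\,(2)$, $123\,(2)$, $195\,(4)$.

\smallskip

$\chi(2)=0$: $4\,(\frac12)$, $8\,(1)$, $20\,(2)$, $24\,(2)$, $40\,(2)$, $84\,(4)$, $120\,(4)$.

\smallskip

\noindent Evaluating \eqref{mu} gives the values in \eqref{list}, and $\rho(d)\le4/3$ for the other $d$ shown.

\end{document}
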